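# Stability of the Rough Incommensurate Phase of Reconstructed Surfaces against Islands

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We study a lattice model of up and down steps on a $p\times1$ reconstructed crystal surface, in which $p$ steps of each kind may meet and close off an island. Balents and Kardar predicted from a perturbative renormalization group that such surfaces have a rough incommensurate (RI) phase. We prove that this phase exists, with islands present, for every $p\ge2$. For small fugacities and irrational step density, the proof covers the entire range of stiffnesses allowed by power counting, $K_\sigma>1$ and $K_\rho<p^2/4$. This includes the range in which lattice pinning is defeated only by incommensurability. We obtain the logarithmic height fluctuations and the exact exponents of all diffraction correlations, including singularities at twice the "Fermi momentum." For large $p$, the phase also occurs in the nearest-neighbor model with no added fugacity parameters. The same method establishes rough disordered (RD) and flat incommensurate (FI) phases for every $p\ge2$. In particular, an FI phase is possible for $p=2$, although it is absent from the weak-coupling phase diagram.

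## I. Introduction

A reconstructed crystal surface can lose two kinds of order. Its height $h$ may become rough, and the sublattice $\delta$ selected by the reconstruction may cease to be correlated over long distances. On a $p\times1$ surface, $\delta$ is an integer modulo $2p$, with order parameter $R=e^{i\pi\delta/p}$. The two kinds of order are linked, since a step changes both $h$ and $\delta$ by one unit. A finite island must therefore end where $p$ up and $p$ down steps meet.

Villain and Vilfan [1] described gold (110), for which $p=2$, in terms of such steps, and den Nijs [2] introduced a chiral clock-step model for it. Balents and Kardar (BK) [3] mapped the steps onto spin-1/2 Fermions. Their main prediction is the RI phase, a surface analogue of the Luttinger liquid, in which

$$\langle[h(r)-h(0)]^2\rangle\sim\frac{2K_\sigma}{\pi^2}\log|r|,\qquad \langle R(r)R^*(0)\rangle\sim\frac{e^{2\pi inx/p}}{|r|^{K_\rho/p^2}}. \tag{I.1}$$

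Here $r=(x,z)$, the steps run along $z$, and $n=k_F/\pi$ is the effective density of each species. Power counting [3,4] suggests that this phase is stable for

$$K_\sigma>1,\qquad K_\rho<p^2/4. \tag{I.2}$$

Later studies of step models have used bosonization and numerical methods [5].

Much has since been proved about related systems. Fröhlich and Spencer [6] established the Kosterlitz–Thouless phase, including that of non-chiral clock models with many states. Convergent renormalization group (RG) methods control the Coulomb gas [7] and the discrete Gaussian model [8]. Recent work treats the latter throughout its rough phase [9], and gives sharp asymptotics for the Villain model at low temperature [10]. For tilted surfaces without dislocations there are lower bounds on the roughness [11] and, in some models, Gaussian limits [12]. The Luttinger liquid has been constructed for weakly interacting Fermions with conserved particle number [13], which excludes islands.

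None of these works treats discrete steps and dislocations together at an incommensurate density, and we know of no earlier proof that the RI phase survives islands. The physical case $p=2$ has a further difficulty. Stability against islands requires $K_\rho<1$, while lattice pinning of the steps has scaling dimension $2K_\rho$. One of the two perturbations thus always has dimension at most two, and no estimate of absolute values can control both.

In this paper we prove eq. (I.1) for a lattice step model throughout the region (I.2), at small fugacities. We also establish the RD and FI phases. Several ingredients are borrowed: complex translations and rapidly growing scales from ref. [6], small and large polymers from ref. [7], the assignment of a small polymer to one block from ref. [14], and polynomial smoothing kernels from ref. [15]. We combine them in an RG that acts on sources rather than on functions of a field. This allows pinning, dislocations and the incommensurate oscillation to be treated together.

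In section II we define the model and state the results. Section III rewrites it as a gas of sources, which is renormalized in section IV. Correlation functions are computed in section V, and the RD and FI phases are treated in section VI. Section VII contains our conclusions. The basic smoothing estimate and the initial conditions are derived in appendices A and B.

## II. The Step Model with Islands

Each site of a periodic square lattice carries a variable $H=(H_\rho,H_\sigma)=(\delta,h)$ in
$$\Lambda=\{(a,a')\in\mathbb Z^2:\ a+a'\ \text{even}\}.$$
We take $\delta$ modulo $2p$, and $h$ modulo a global even shift. Each bond carries an integer $l$ and the jump $J=dH+(2pl,0)$, where $d$ denotes the lattice gradient or curl. The signed numbers of up and down steps crossing the bond are $J_{\uparrow,\downarrow}=(J_\rho\pm J_\sigma)/2$. A plaquette with $m=dl=\pm1$ is the end of an island.

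We also allow each site a real elastic relaxation $w=(w_\rho,w_\sigma)$. The energy is

$$\mathcal H=\frac12\sum_{\text{bonds},\,\nu}B^0_{\nu a}\,(J-dw-2\mu\iota)_\nu^2+\frac1{2s}\sum_{\text{sites},\,\nu}B^0_\nu w_\nu^2+E_c\sum_{\text{plaq.}}m^2. \tag{II.1}$$

Here $\nu=\rho,\sigma$, and $a=x,z$ is the bond direction. The field $\iota$ equals $(1,0)$ on $x$ bonds and zero on $z$ bonds, so $\mu$ acts as a step chemical potential. We write $B^0_\nu=(B^0_{\nu x}B^0_{\nu z})^{1/2}=\pi/2K^0_\nu$.

For $s=0$, meaning $w=0$, and $E_c=0$, this is a nearest-neighbor chiral clock-step model in Villain form. Positive $s$ and $E_c$ reduce the fugacities of pinning and of islands, as in the generalized Villain model [16].

Other step interactions are included through the weight $e^{-\mathcal H}\prod_{\rm bonds}[1+U_a(J)]$, where $1+U_a\ge0$ and

$$U_a(J)=\int e^{it\cdot(J-2n\iota)}\,d\hat U_a(t),\qquad t\in\mathbb C^2,\quad|{\rm Im}\,t_\nu|\le1. \tag{II.2}$$

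Let $\|U\|$ be the total variation of the measures $\hat U_a$. We require $U_x$ to be even in $J_\sigma$, and $U_z$ to be even in each argument. A weak contact interaction between up and down steps is an example.

The quantities measured in diffraction are
$$G_\alpha(r)=\big\langle e^{i\pi\alpha\cdot[H(r)-H(0)]}\big\rangle,\qquad \alpha\in(\mathbb Z/p)\times\mathbb R .$$
For renormalized stiffnesses $B_{\nu a}$, define $B_\nu$ and $K_\nu$ as above, and set

$$\Delta(q,m)=\frac{K_\rho q_\rho^2+K_\sigma q_\sigma^2}{2}+\frac{p^2m^2}{2K_\rho},\qquad |r|_\nu^2=\frac{B_{\nu z}x^2+B_{\nu x}z^2}{B_\nu}. \tag{II.3}$$

We abbreviate $\Delta(q,0)$ to $\Delta(q)$, and write $\Delta^0$ when bare stiffnesses are used. Let $\Delta_\alpha$ be the minimum of $\Delta$ on $\alpha+\Lambda$. Averages refer to any infinite-volume limit point along the sequence of tori specified in section IV.

**Theorem 1 (RI phase).** *Let $p\ge2$. Fix bare stiffnesses and a real number $n$ such that*

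$$K_\rho^0<p^2/4,\qquad \Delta^0(q)>2\ \text{ for all nonzero }q\in\Lambda\text{ with }nq_\rho\in\mathbb Z. \tag{II.4}$$

*Take $s$ sufficiently large, and then $E_c$ sufficiently large and $\|U\|$ sufficiently small. There exist a chemical potential $\mu$ and stiffnesses $B_{\nu a}$, tending to $n$ and $B^0_{\nu a}$ as $s\to\infty$, such that*

$$\langle[h(r)-h(0)]^2\rangle=\frac{2K_\sigma}{\pi^2}\log|r|+O(1), \tag{II.5}$$

*and, for every $\alpha$,*

$$G_\alpha(r)=\sum_{\substack{\beta\in\alpha+\Lambda\\ \Delta(\beta)=\Delta_\alpha}}\frac{A_\beta(r)\,e^{2\pi in\beta_\rho x}}{|r|_\rho^{K_\rho\beta_\rho^2}\,|r|_\sigma^{K_\sigma\beta_\sigma^2}}+O\big(|r|^{-2\Delta_\alpha-c}\big). \tag{II.6}$$

*Here $c=c(\alpha)>0$, and each $A_\beta(r)$ differs from a positive constant by at most a tenth of that constant. The thresholds depend on $n$ only modulo one.*

For irrational $n$, condition (II.4) is exactly eq. (I.2) for the bare stiffnesses. For $\alpha=(1/p,0)$ the only minimizer is $\beta=\alpha$, which gives eq. (I.1).

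The Fermi momentum also appears in the heights alone. Take $\alpha=(0,\tau)$, and suppose $K_\rho<K_\sigma$, which always holds for $p=2$. For $(1+K_\rho/K_\sigma)/2<\tau\le1$, the minimizers are $(\pm1,\tau-1)$. The leading singularity then lies at $\pm2k_F$, with decay exponent $K_\rho+K_\sigma(1-\tau)^2$.

The steps of refs. [1,3] are directed and have a single chirality. This is the constraint $J_\uparrow,J_\downarrow\ge0$ on every $x$ bond. Since
$$\mathbf 1_{J_\uparrow<0}=\int_{-\pi}^{\pi}\frac{dt}{2\pi}\,e^{(it-1)J_\uparrow}\sum_{k\ge1}e^{(it-1)k},$$
the constraint has the form (II.2) with $\|U\|\le3e^{-n}$ for $n\ge0$. Theorem 1 therefore holds with the constraint imposed exactly, when a lattice cell spans sufficiently many steps.

**Theorem 2 (nearest-neighbor model).** *Let $s=E_c=U=0$. Suppose that $K^0_\rho$, $K^0_\sigma$ and $p^2/K^0_\rho$ exceed a constant depending only on the ratios $B^0_{\nu x}/B^0_{\nu z}$. Then for every $\mu$ there is an $n$, and for every $n$ there is a $\mu$, such that eq. (II.5) holds, and eq. (II.6) holds whenever $\Delta(\alpha)\le1$, with suitable $B_{\nu a}$. In particular, eq. (I.1) holds.*

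**Theorem 3 (RD and FI phases).** *Let $p\ge2$ and $U=0$.*

*(a) Fix the $B^0_{\sigma a}$ with $K^0_\sigma>1$, and let $E_c=0$. Take $s$ large, and then both $B^0_{\rho a}$ small. For every $\mu$, eq. (II.5) holds and $\langle R(r)R^*(0)\rangle$ decays exponentially.*

*(b) Fix the $B^0_{\rho a}$ with $K_\rho^0<p^2/4$, fix an irrational $n$, and set $w_\sigma=0$. Take $s$ large, and then $E_c$ and both $B^0_{\sigma a}$ large. For a suitable $\mu$, the height variance is bounded. The correlation of the order parameter $e^{i\pi(\delta-h)/p}$ obeys eq. (II.6) with the $\sigma$ component omitted and $\beta_\rho\in1/p+\mathbb Z$.*

## III. Coulomb Gas Representation

Set $\phi=H-w$. Poisson summation over $H$, followed by integration over $w$, makes $\phi$ continuous. For $U=0$ it leaves on each site the factor

$$\sum_{q\in\Lambda}e^{-2\pi s\Delta^0(q)}\,e^{i\pi q\cdot\phi}. \tag{III.1}$$

We expand about a Gaussian theory with trial stiffnesses $B_{\nu a}$ and density $n$. Define
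$$u_\nu=\sqrt{B_\nu}\,\phi_\nu,\qquad v_\nu=\sqrt{B_\nu}\,[d\phi+(2pl,0)-2n\iota]_\nu.$$
The rescaled charges are $\hat q_\nu=\sqrt{2\pi K_\nu}\,q_\nu$ and $\hat m=p\sqrt{2\pi/K_\rho}\,m$, so that $\Delta=(|\hat q|^2+\hat m^2)/4\pi$.

The bilinear product $(\cdot,\cdot)$ has weight $B_{\nu a}/B_\nu$ on bonds, and weight one on sites and plaquettes. Let $\|\cdot\|$ be the corresponding Hermitian norm and $d^*$ the adjoint of $d$. Then $D=dd^*+d^*d$ acts on each component as an anisotropic Laplacian.

The first term of eq. (II.1) gives the weight $\exp[-\frac12\|v\|^2+\sum_r:\!P_c(v)\!:]$, up to normalization. Here $v$ is taken on the two bonds leaving $r$, and the colons denote Wick ordering in the planar Gaussian theory. The counterterm $P_c$ has the form

$$P(\xi)=P^{(0)}+P^{(1)}\xi_{\rho x}+\sum_{\nu,a}P^{(2)}_{\nu a}\xi_{\nu a}^2. \tag{III.2}$$

Its constant term is arbitrary. At fixed $B^0$ and $n$, a small $P_c$ determines $B$ and $\mu$ continuously. We regard these six coefficients as the unknowns.

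A *source* is a finitely supported collection $S=(q,m,b,e)$, where $b$ is a real bond field in the $\rho$ component and $e$ is a complex bond field. Its value is

$$[S]=\int d\phi\sum_{l:\,dl=m}\exp\Big\{-\tfrac12\|V\|^2+i(\hat q,u)+i(e,V)\Big\},\qquad V=v+b. \tag{III.3}$$

The totals $Q=\sum q$ and $M=\sum m$ label its *sector*. A *superposition* $W$ is a complex measure on sources. Superpositions are multiplied by adding their sources. We use the norm

$$\|W\|=\int|dW|\;e^{\lambda\|{\rm Im}\,e\|^2},\qquad\lambda=3+1/\theta, \tag{III.4}$$

where $\theta>0$ is a small constant. This norm is submultiplicative for disjoint supports.

On a square torus of any size,

$$|[W]|\le C\,\|W\|\,[0]. \tag{III.5}$$

To see this, bound the integrand by $\exp(\frac12\|{\rm Im}\,e\|^2-\frac12\|V+{\rm Im}\,e\|^2)$. Split $V+{\rm Im}\,e$ into longitudinal, transverse and constant parts. The first gives the same integral as in $[0]$, and the second a factor at most one. The third gives a shifted Gaussian sum over two winding numbers, which is bounded above and below independently of the size.

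Two superpositions are *equivalent in a region* if they have the same value when multiplied by any source supported outside it. We require this on tori and in boxes with fixed boundary values. Equivalence is denoted by $\equiv$. Bounds on norms will always refer to a suitable equivalent superposition.

The basic estimate, proved in appendix A, spreads a source from a length $\ell$ to a length $\ell'=L\ell$. It uses an even convolution kernel $f$ of range at most $\ell'/2$, with

$$\textstyle\sum f=1,\qquad\|\nabla^kf\|\le C\ell'^{\,-1-k}\quad(k=0,1,2). \tag{III.6}$$

**Smoothing lemma.** *Let $L$ be large, and let $S$ be supported in a box of radius $500\ell$. Within distance $\ell'$ of its center,*
$$S\equiv\zeta\cdot(S_{Q,M}+fe_*).$$
*Here $S_{Q,M}$ is a fixed source with real $e$, $S_{0,0}=0$, and $fe_*$ is added to the field $e$. The field $e_*$ is supported in the box. There is a number $\Xi\ge|\hat Q|$ such that*

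$$\|e_*\|_1\le C\ell\,\Xi,\qquad|\zeta|\,e^{\theta\Xi^2/8}\le L^{-(1-2\theta)\Delta(Q,M)}\|S\|. \tag{III.7}$$

We use the lemma together with Cauchy's formula. Consider $\zeta\cdot(S_{Q,M}+E(t))$, where
$$E(t)=\sum_{k=0}^3t^kE_k,\qquad\|{\rm Im}\,E_0\|\le C\Xi/L,\qquad\|E_k\|\le C\Xi L^{-k}\quad(k\ge1).$$
Its value is entire in $t$. On the circle $|t|=L^{1-\theta}$, the weight in eq. (III.4) is at most $e^{\theta\Xi^2/8}$ when $L$ is large. Hence, at $t=\pm1$,

$$\|\text{terms of order}\ge k\text{ in }t\|\le2L^{-(1-\theta)k}\,L^{-(1-2\theta)\Delta(Q,M)}\|S\|. \tag{III.8}$$

If $E_0=0$, we may also include the Wick factor $e^{(E,\Pi E)/2}$, where $\Pi$ projects onto gradients in the plane. The bound is unchanged.

Finally, we need the response of a neutral source to a uniform strain $\xi$. Evaluate $[S]/[0]$ in a box with affine boundary values imposing $v=\xi$, and let the box grow. Call the limit $F_S(\xi)$. By the lemma it exists and equals
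$$F_S(\xi)=\zeta\exp\{i(e_*,\xi)-\tfrac12(fe_*,\Pi fe_*)\}.$$
It is unchanged by equivalence and by translation. For a source of the size considered in the lemma, eq. (III.7) gives

$$|\partial_\xi^kF_S(0)|\le C\ell^k\|S\|\qquad(k=0,1,2). \tag{III.9}$$

## IV. Renormalization Group

Call a nonzero sector *oscillating* if $\Delta^0\le2$. There are finitely many of these, and by eq. (II.4) each has $M=0$ and $nQ_\rho\notin\mathbb Z$. Choose $0<\eta\le1/4$ so that, for small $P_c$, we have $\Delta\ge3\eta$ in the oscillating sectors and $\Delta\ge2+3\eta$ in all other nonzero sectors.

We next choose, in this order, a small $\theta$, a small $\gamma$, a large $T$ and a small $\epsilon_0$. In the recursive estimates, constants $C$ are independent of $T$, $\epsilon_0$, the scale and the volume.

### Choice of scales

The block sizes must not resonate with $n$. Start with $\ell_0=1$, and pick an even integer $T_j\in[T\ell_j^\gamma,2T\ell_j^\gamma]$. Dirichlet's approximation theorem gives $1\le k\le T_j$ such that $kT_j\ell_jn$ is within $1/T_j$ of an integer. Set
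$$L_j=1+kT_j,\qquad\ell_{j+1}=L_j\ell_j,\qquad\epsilon_j=\epsilon_0\ell_j^{-\eta}.$$
Then $n\ell_j$ stays within $\sum_j1/T_j\le2/T$ of $n$ modulo one. In every oscillating sector,

$$|e^{2\pi inQ_\rho\ell_j}-1|\ge c>0\quad\text{for all }j. \tag{IV.1}$$

Moreover $T\ell_j^\gamma\le L_j\le5T^2\ell_j^{2\gamma}$. We can therefore arrange $L_j^C\epsilon_j^{1/100}\le1$ for each of the finitely many fixed powers $C$ that occur below. Our tori have side $101\ell_N$.

### Reblocking

A *polymer* at scale $j$ is a finite set $X\subset\ell_j\mathbb Z^2$ connected by steps of length at most $20\ell_j$ in the maximum norm. Two polymers are *compatible* if they are further apart than this. A polymer is *small* if $|X|\le20$. Set $\omega(X)=\max(1,|X|/10)$.

We shall write the partition function as

$$Z=\Big[\sum_{\{X_i\}\ \rm compatible}\ \prod_iW_j(X_i)\Big],\qquad\|W_j(X)\|\le\epsilon_j^{\omega(X)}, \tag{IV.2}$$

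with $W_j(X)$ supported within $5\ell_j$ of $X$. Appendix B establishes this for $j=0$. During one step we drop the index $j$ and use primes for $j+1$.

Each polymer is assigned a set $X'\subset\ell'\mathbb Z^2$. For large $X$, this is the set of points nearest to those of $X$. For small $X$, we choose $y\in X$ uniformly, and then a single point $y'$ with probability $\chi(y-y')$, where
$$\chi(y)=(1-|y_x|/\ell')_+\,(1-|y_z|/\ell')_+.$$
Let $W'(Y)$ be the sum of $\prod_iW(X_i)$ over compatible families with $\bigcup_iX_i'=Y$, weighted by these probabilities.

Each $X$ lies within $2\ell'$ of the connected set $X'$. Polymers assigned to compatible sets are therefore compatible themselves, and the identity in eq. (IV.2) is preserved exactly.

A single small polymer contributes only when $Y$ is one point. For $Y=\{0\}$, these contributions add up to

$$W^{\rm lin}=\sum_{y\in\ell\mathbb Z^2}\chi(y)\,\overline W^{\,y},\qquad\overline W=\sum_{X\ni0,\ \rm small}\frac{W(X)}{|X|}, \tag{IV.3}$$

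where the superscript denotes translation by $y$. Note that $\|\overline W\|\le C\epsilon$ and $\sum_y\chi(y)=L^2$.

All other families have $\sum_i\omega(X_i)\ge2$. Cutting a walk around a spanning tree of $X$ into pieces of diameter less than $\ell'$ shows that $|X'|\le4+|X|/10$ for large $L$. Thus $|X'|\le5\omega(X)$ for every polymer. These families therefore satisfy $\sum_i\omega(X_i)\ge2\omega(Y)$.

Extract three quarters of each power of $\epsilon$. The remaining sum over families is at most $\exp(CL^2|Y|\epsilon^{1/4})\le2^{\omega(Y)}$. Their total contribution obeys

$$\|W^{\rm rest}(Y)\|\le(2\epsilon^{3/2})^{\omega(Y)}. \tag{IV.4}$$

### Charged sectors

Apply the smoothing lemma to each source in $\overline W$. There is room to do so, since every other polymer at the new scale is more than $20\ell'$ away. By eq. (III.8) with $k=0$, the non-oscillating charged sectors contribute to $W^{\rm lin}$ a norm at most

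$$C\epsilon L^{2-(1-2\theta)(2+3\eta)}\le C\epsilon L^{-2\eta}. \tag{IV.5}$$

In an oscillating sector, we move the charge of the translated source from $y$ back to the origin. Let $\Omega_y$ be the real string which runs from $0$ first along $z$ and then along $x$, with $d^*\Omega_y=\hat Q(\mathbf 1_y-\mathbf 1_0)$. Appendix A shows that
$$S^y\equiv e^{2\pi inQ_\rho y_x}\,\Phi(y),$$
where
$$\Phi(y)=\zeta\cdot(S_{Q,0}+E_y),\qquad E_y=f(\Omega_y+e_*^{\,y}).$$

Let $\partial$ be the difference in $y_x$ with step $\ell$. One such step adds a segment of length $\ell$ to $\Omega_y$. Eqs. (III.6) and (III.7) therefore give
$$\|{\rm Im}\,E_y\|\le C\Xi/L,\qquad\|\partial^kE_y\|\le C\Xi L^{-k}\quad(k=1,2).$$
Interpolate three consecutive values of $E_y$ by a quadratic polynomial at $t=-1,0,1$. Then eq. (III.8) yields
$$\|\partial^k\Phi\|\le CL^{-(1-\theta)k}L^{-(1-2\theta)\Delta}\|S\|\qquad(k=0,1,2).$$

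We now sum by parts twice in $y_x$, using eq. (IV.1). Since $\sum_y|\partial^k\chi|\le CL^{2-k}$ for $k\le2$, the oscillating sectors contribute at most

$$C\epsilon L^{2\theta-(1-2\theta)3\eta}\le C\epsilon L^{-2\eta}. \tag{IV.6}$$

Thus the oscillation removes almost the whole volume factor $L^2$, and any positive scaling dimension suffices.

### Neutral sector

Let $\ell_j^2P_j(\xi)$ be the second-order Taylor polynomial of $F$ for the neutral part of $\overline W_j$. The model and the reblocking rule are invariant under three operations:
$$z\to-z,\qquad h\to-h,\qquad(x,H)\to(-x,-H).$$
Hence $P_j$ has the form (III.2). Translation invariance of $F$, together with eqs. (III.9) and (IV.4), gives

$$P_{j+1}=P_j+\dot P_j,\qquad|\dot P_j^{(k)}|\le C\epsilon_j^{3/2}\ell_{j+1}^{\,k-2}. \tag{IV.7}$$

By the lemma, the neutral part of $\overline W$ is a superposition of exponentials $:\!e^{i(fe_*,V)}\!:$. We average this superposition with its image under $(r,H)\to(-r,-H)$, to which it is equivalent.

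Expand the kernel $f$ in the position of the bond midpoint on which $e_*$ sits. This gives $fe_*=E_1+E_2+E_3$. Here $E_1$ is proportional to the sums of the components of $e_*$, $E_2$ to their first moments, and $E_3$ is the remainder. By eq. (III.6), $\|E_k\|\le C\Xi L^{-k}$.

Replace $E_k$ by $t^kE_k$. The terms of order at most two are
$$1+i(E_1,V)-\tfrac12:\!(E_1,V)^2\!:+\,i(E_2,V).$$
The last term integrates to zero, since first moments are odd under the inversion. The other three integrate to $\ell^2:\!P_j(\overline V)\!:$, where $\overline V$ is the average of $V$ against $f$ about the origin.

By Cauchy's formula, a Wick monomial of degree $k$ in $\overline V$ has norm at most $C\ell'^{\,-k}$. The terms of higher order in $t$ are bounded by eq. (III.8) with $k=3$. After the sum over $y$, the neutral contribution is at most

$$C\sum_{k=0}^2\ell'^{\,2-k}|P_j^{(k)}|+C\epsilon L^{-1+3\theta}. \tag{IV.8}$$

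Eqs. (IV.4)–(IV.6) and (IV.8) reproduce the bound (IV.2) at scale $j+1$, provided that

$$|P_j^{(k)}|\le\epsilon_j^{5/4}\ell_{j+1}^{\,k-2}. \tag{IV.9}$$

### Choice of counterterms

We choose $P_c$ so that eq. (IV.9) holds at every scale. On the cube $|P_c|\le\epsilon_0^{5/4}$, appendix B gives $P_0=P_c+O(\epsilon_0^2)$.

Each $\dot P_j$ is defined and continuous on this whole cube. Indeed, $F$ is unchanged by equivalence, so $\dot P_j$ can be computed with no smoothing. It is then a finite sum of absolutely convergent Gaussian expressions in the initial activities.

Let $\tilde P_j$ be $\dot P_j$ with each coefficient truncated to the interval allowed by eq. (IV.7). The map
$$P_c\mapsto P_c-P_0-\sum_{j\ge0}\tilde P_j$$
is continuous, and its values are $O(\epsilon_0^{3/2})$. By Brouwer's theorem it has a fixed point in the cube. At that point $P_0=-\sum_j\tilde P_j$.

Suppose that eq. (IV.2) holds up to scale $j$. Then eq. (IV.7) shows that no truncation has occurred up to that scale, so $P_j=-\sum_{i\ge j}\tilde P_i$. This implies eq. (IV.9), and hence eq. (IV.2) at scale $j+1$.

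The bounds therefore hold at all scales. Activities of small polymers are independent of the torus for $j<N$, so the same $P_c$ serves for every $N$. At the last scale, eq. (III.5) gives $Z=[0]\,(1+O(\epsilon_N))$.

If there are no oscillating sectors, the scales need not depend on $n$. We may then fix $\mu$ and let $P_c$ determine $n$, with no other change.

## V. Correlation Functions

Inserting the observable shifts the charges at $r$ and $0$ by $\alpha$ and $-\alpha$. Let $O_j$ be the set of points of $\ell_j\mathbb Z^2$ nearest to these two sites. Each term of the expansion now contains one *marked* polymer $X\supset O_j$, with one or two components, each meeting $O_j$. For its activity we use the norm

$$\|W_j^*\|_*=\sum_X\epsilon_j^{1-\omega(X)}\|W_j^*(X)\|. \tag{V.1}$$

We reblock as before, except that a small marked polymer is assigned to $O_{j+1}$. A large one has $|X'|\le8+|X|/10\le5\omega(X)$, so the counting behind eq. (IV.4) still applies. It now gives $\epsilon^{-1}(2\epsilon^{3/2})^{\omega(Y)}\|W^*\|_*$. Summing over $Y$, we find

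$$W^*_{j+1}=\sum_{X\ \rm small}W_j^*(X)+W^{*\rm rest},\qquad\|W^{*\rm rest}\|_*\le C\epsilon_j^{1/2}\|W_j^*\|_*, \tag{V.2}$$

where the first term is carried by $O_{j+1}$.

The first term does not increase the norm. Iterating to the last scale, with no smoothing of the marked polymer, gives two facts:

1. Any marked activity contributes at most $C\|W_j^*\|_*$ to the average.
2. An activity carried by $O_j$ contributes $[W_j^*]/[0]$, up to an error $C\epsilon_j^{1/2}\|W_j^*\|_*$.

To find the decay, we smooth the marked polymer as long as $20\ell_{j+1}\le|r|$. Let $\mathcal B$ be the finite set of $\beta\in\alpha+\Lambda$ with $\Delta(\beta)\le\Delta_\alpha+\frac12$. Let $I_{\beta\beta'}$ be the source with point charges $\beta$ at $r$ and $-\beta'$ at $0$. After removing the constant $e^{-4\pi s\Delta_\alpha}$, write

$$W_j^*\equiv\sum_{\beta,\beta'\in\mathcal B}A_j^{\beta\beta'}I_{\beta\beta'}+W_j^{\rm rem}. \tag{V.3}$$

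Define the scaled sizes
$$a_j^{\beta\beta'}=|A_j^{\beta\beta'}|\,\ell_j^{\,2\Delta_\alpha-\Delta(\beta)-\Delta(\beta')},\qquad\varrho_j=\ell_j^{\,2\Delta_\alpha}\|W_j^{\rm rem}\|_*.$$
By appendix B, $\varrho_0\le\epsilon_0^{1/4}$ and $a_0\le1+O(s\epsilon_0)$. For pairs of minimizers, $A_0=1+O(s\epsilon_0)$.

By eq. (A.5), a point charge $\beta$ is equivalent to the source $S_{\beta,0}$ at scale $j$, times a positive number comparable to $\ell_j^{-\Delta(\beta)}$. We use this form of $I_{\beta\beta'}$ to estimate $W^{*\rm rest}$. In the first term of eq. (V.2), the explicit part of eq. (V.3) is left unchanged.

For the small polymers in $W^{\rm rem}$, apply the smoothing lemma separately around $r$ and $0$. If the sectors are $\beta$ and $-\beta'$ with $\beta,\beta'\in\mathcal B$, absorb the term of order zero in $fe_*$ into $A^{\beta\beta'}$. By eq. (III.8), what remains gains a factor $L^{-(1-\theta)}$. In all other sectors the two dimensions add up to at least $2\Delta_\alpha+\frac12$.

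Since $\Delta_\alpha$ is bounded uniformly in $\alpha$, a small enough $\theta$ gives

$$\begin{aligned}\varrho_{j+1}&\le L_j^{-1/4}\varrho_j+\epsilon_j^{1/3}\Big(\varrho_j+\sum a_j\Big),\\ |A_{j+1}^{\beta\beta'}-A_j^{\beta\beta'}|\,\ell_{j+1}^{\,2\Delta_\alpha-\Delta(\beta)-\Delta(\beta')}&\le L_j\varrho_j.\end{aligned} \tag{V.4}$$

By induction, $\varrho_j\le\epsilon_j^{1/4}$ and $a_j\le2$. For pairs of minimizers, $A_j$ stays within $C\epsilon_0^{1/5}$ of $A_0$. For any other pair, the definition of $a_j$ contains a negative power of $\ell_j$, so $a_j\le C\ell_j^{-c}$ with $c=c(\alpha)>0$.

Stop at the first scale with $20\ell_{j+1}>|r|$, and apply the two facts above. Up to an error $O(|r|^{-2\Delta_\alpha-c})$, the correlation is
$$e^{-4\pi s\Delta_\alpha}\sum A_j^{\beta\beta'}\,[I_{\beta\beta'}]/[0].$$
The zero-mode integral removes the terms with $\beta\ne\beta'$.

The potential kernel of $D$ is $(2\pi)^{-1}\log|r|_\nu+{\rm const}+O(|r|^{-2})$ [17]. As $N\to\infty$, therefore,
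$$\frac{[I_{\beta\beta}]}{[0]}\to{\rm const}\times\frac{e^{2\pi in\beta_\rho x}}{|r|_\rho^{K_\rho\beta_\rho^2}\,|r|_\sigma^{K_\sigma\beta_\sigma^2}}\,\big(1+O(|r|^{-2})\big),$$
with a positive constant. The non-minimizing terms fall within the error. This proves eq. (II.6).

For the height variance, take $\alpha=(0,\tau)$ with complex $|\tau|\le\tau_0$, and define all dimensions using real parts. By appendix A, the imaginary charge costs at most $\ell_{j+1}^{C\tau_0^2}$ at each smoothing. Since $\ell_{j+1}\le L_j^{1+1/\gamma}$, this is less than $L_j^\theta$ for small $\tau_0$. Eq. (V.4) is therefore unchanged.

In eq. (III.5), the imaginary charges can be replaced by an imaginary field $e$ with squared norm at most $C\tau_0^2\log|r|$. This costs a factor $|r|^{C\tau_0^2}$. For small $\tau_0$, the minimizer is $\alpha$ alone, with a uniform gap, so the error $|r|^{-c}$ absorbs these factors.

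It follows that
$$|r|_\sigma^{K_\sigma\tau^2}\,\big\langle e^{i\pi\tau[h(r)-h(0)]}\big\rangle$$
is analytic in $|\tau|\le\tau_0$, and bounded there uniformly in $r$ and in sufficiently large volumes. Cauchy's estimate for its second derivative at zero gives eq. (II.5). Together with appendix B, this proves Theorems 1 and 2.

## VI. Rough Disordered and Flat Incommensurate Phases

When one component is massive, it can be absorbed into the initial polymers. Sections IV and V then apply to the other component alone.

For the RD phase, $E_c=0$ allows an independent Poisson summation over $l$ on each bond. The $\rho$ weight of the bond becomes proportional to

$$\sum_{k\in\mathbb Z}\exp\Big(-\frac{\pi^2k^2}{2p^2B^0_{\rho a}}\Big)\,e^{i\pi k(d\phi-2\mu\iota)_\rho/p}. \tag{VI.1}$$

Terms with $k\ne0$ are arbitrarily small for small $B^0_{\rho a}$, uniformly in $\mu$. Integration over $\phi_\rho$ sets $pq_\rho$ equal to the divergence of $k$ at each site.

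Consequently $q_\rho$ vanishes away from the clusters of bonds with $k\ne0$, and sums to zero on each cluster. Since $q\in\Lambda$, every polymer has even $Q_\sigma$. Its nonzero sectors thus have $\Delta\ge2K_\sigma>2$. The estimates of appendix B apply, with the bonds $k\ne0$ as additional small factors, and eq. (II.5) follows.

Inserting $R(r)R^*(0)$ adds the charges $\pm1/p$, which integers cannot cancel. Every surviving term contains a path of bonds with $k\ne0$ from $0$ to $r$. For small $B^0_{\rho a}$ we therefore have $\|W_0^*\|_*\le e^{-|r|}$. The first fact of section V completes the proof of Theorem 3(a).

For the FI phase, use the single field $\phi=\delta-h-w_\rho$. Since $\delta-h$ is even, Poisson summation gives charges $q\in\mathbb Z$. The height enters the $\rho$ energy, including the counterterms, only through the real source $b=\sqrt{B_\rho}\,dh$.

Split $dh$ into clusters $\mathcal G$ of nonzero bonds, connected through shared plaquettes. Each cluster is curl-free. Its weight is at most $\exp(-\frac12B_*\sum_{\mathcal G}|dh|^2)$, where $B_*=\min_aB^0_{\sigma a}$. For large $B_*$ the clusters are admissible initial polymers.

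The condition of zero total height winding is imposed by averaging over two angles. These angles only multiply clusters that encircle the torus by phases. They affect neither the bounds nor the $P_j$ with $j<N$.

The two spatial symmetries of section IV still hold. As $n$ is irrational, every nonzero electric sector either oscillates or has $\Delta>2$. Section V then gives the stated reconstruction correlation.

To prove flatness, require a given cluster to be present, and mark one of its points. For large $B_*$, the first fact of section V gives
$${\rm Prob}(\mathcal G)\le C\exp\Big(-\tfrac14B_*\sum_{\mathcal G}|dh|^2\Big).$$
A cluster changes $h(r)-h(0)$ by at most $\sum_{\mathcal G}|dh|$. It does so only if it encircles the torus, or if its bounding rectangle contains $0$ or $r$. By Minkowski's inequality,
$$\langle[h(r)-h(0)]^2\rangle^{1/2}\le\sum_{\mathcal G}{\rm Prob}(\mathcal G)^{1/2}\sum_{\mathcal G}|dh|,$$
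where the outer sum runs over such clusters. The number of their supports with $k$ bonds is at most $C^k$, so the sum is bounded uniformly in $r$. This proves Theorem 3(b).

## VII. Conclusions

We have shown that the RI phase survives islands on a $p\times1$ surface for every $p\ge2$. At small fugacities, it exists throughout the region allowed by power counting. The height stiffness, the reconstruction exponent and the Fermi-momentum singularities are all determined by the same two numbers, $K_\rho$ and $K_\sigma$. No Diophantine condition on the density is needed.

The RD and FI phases also exist for every $p\ge2$. BK argued that the flat phase of bound steps is unstable to islands for $p=2$. Theorem 3(b) shows that this is not a consequence of the $2\times1$ geometry: a flat step array stiff enough that $K_\rho<1$ can float.

The results have definite limits. They concern the coarse-grained model (II.1), rather than the continuum Hubbard Hamiltonian, and the thresholds are not explicit. When oscillating sectors are present, we find a chemical potential for each admissible $n$, but do not show that these values fill an interval. We have not shown that the amplitudes in eq. (II.6) converge, or extracted the oscillating correction to eq. (II.5). The transitions between the phases are not treated.

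## Appendix A. Smoothing of Sources

For each component, write $D=D_{\max}\sin^2(t/2)$ and set
$$f=\Big(\frac{\sin(N_ft/2)}{N_f\sin(t/2)}\Big)^4,\qquad N_f=\lfloor\ell'/4\rfloor.$$
This is a polynomial in $D$ of degree $2N_f-2$. It satisfies
$$0\le f\le(1+c\ell'^2D)^{-2},\qquad1-f\le C\ell'^2D.$$
Eq. (III.6) follows from Parseval's identity. The operators $\Gamma=(1-f)/D$ and $\mathcal C=\Gamma(1+f)$ are also polynomials in $D$, and

$$D\le\mathcal C^{-1}\le D+C\ell'^{\,-2}. \tag{A.1}$$

Define the charge densities $\tilde q=\hat q+d^*e$ and $\tilde m=\hat m+db=dV$. The following five moves are local equivalences of eq. (III.3).

1. The contour shift $u\to u+ig$ replaces $e$ by $e-dg$, with a factor $\exp[\frac12(dg,dg)-(\tilde q,g)]$.
2. For real $b'$, expanding the square replaces $(b,e)$ by $(b+b',e-ib')$, with a factor $\exp[-\frac12\|b'\|^2-i(e,b')]$.
3. Summation by parts replaces $e$ by $e-d^*\psi$, with a factor $e^{i(\psi,\tilde m)}$.
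4. A real shift of $u$ adds a gradient to $b$, with a phase factor.
5. An integer charge $q$ or $m$ can be moved along a path, at the cost of adding a real string to $e$ or $b$. This leaves $\tilde q$ and $\tilde m$ unchanged, and the factor is a phase. For $q$, express $d\phi$ through $V$ and use $e^{2\pi ipq_\rho l}=1$. For $m$, shift the summation variable $l$.

Let $\mathcal E=({\rm Re}\,\tilde q,\mathcal C\,{\rm Re}\,\tilde q)+(\tilde m,\mathcal C\tilde m)$. By eq. (A.1), every real test function $g$ satisfies

$$({\rm Re}\,\tilde q,g)^2\le({\rm Re}\,\tilde q,\mathcal C\,{\rm Re}\,\tilde q)\,\big(\|dg\|^2+C\ell'^{\,-2}\|g\|^2\big). \tag{A.2}$$

This holds for each component separately, and for $\tilde m$ on the dual lattice. We use it twice.

First, let $g=1$ on an ellipse $|r|_\nu\le C\ell$ containing the box. Let it decrease linearly in $\log|r|_\nu$ to zero at $|r|_\nu=\ell'$. The last bracket in eq. (A.2) is then $(2\pi+o(1))/\log L$. Adding the components gives, for large $L$,

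$$\mathcal E\ge2(1-\theta)\,\Delta(Q,M)\log L. \tag{A.3}$$

Second, use move 5 to collect all integer charges at the center and at one adjacent plaquette. By move 3, we may replace ${\rm Re}\,e$ by the field of least $\ell^1$ norm in the box with the same divergence. Only a phase results.

By linear programming duality, this least norm is bounded by $C\sup_g({\rm Re}\,\tilde q,g)$, over functions with $|dg|\le1$ that vanish at the center. Such a function extends, with bounded gradient, to one supported in a box of twice the size. The bracket in eq. (A.2) is then at most $C\ell^2$. Hence $\|{\rm Re}\,e\|_1\le C\ell\sqrt{\mathcal E}$. The same argument with move 4 gives $\|b\|_1\le C\ell\sqrt{\mathcal E}$.

We now smooth the source in three stages.

- Move 1 with $g=\Gamma\tilde q$, followed by move 3 with $\psi=\Gamma de$, changes $e$ into $fe-d\Gamma\hat q$.
- Move 2 with $b'=-d^*\Gamma\tilde m$, followed by move 3 with $\psi=i\Gamma\tilde m$, changes $\tilde m$ into $f\tilde m$ and leaves $e$ as it was.
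- Move 4 brings $b$ to the form $fb-d^*\Gamma\hat m$.

Here we have used $1-f=d\Gamma d^*+d^*\Gamma d$. Up to a phase, the product of the factors is

$$\exp\Big\{-\tfrac12(\tilde q,\mathcal C\tilde q)-\tfrac12(\tilde m,\mathcal C\tilde m)+i(de,\mathcal C\tilde m)\Big\}. \tag{A.4}$$

A final move 2, with $b'=-fb$, has a factor of modulus at most $e^{\|{\rm Im}\,e\|^2/2}$. The result is $S_{Q,M}+fe_*$, with $e_*=e+ib$. The source $S_{Q,M}$ consists of the central point charges, together with the real fields $b=-d^*\Gamma\hat m$ and $e=-d\Gamma\hat q$.

Since $\mathcal C\le D^{-1}$, the Schwarz inequality gives
$$|\zeta|\le\exp\big\{-\tfrac12\mathcal E+\sqrt{\mathcal E}\,\|{\rm Im}\,e\|+\|{\rm Im}\,e\|^2\big\}.$$
Set $\Xi=\sqrt{\mathcal E}+\|{\rm Im}\,e\|$. Then $\|e_*\|_1\le C\ell\,\Xi$, and
$$|\zeta|e^{\theta\Xi^2/8}\le\exp\big\{-\tfrac12(1-\theta)\mathcal E+(2+1/\theta)\|{\rm Im}\,e\|^2\big\}.$$
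Together with eq. (A.3), this proves the lemma. The proof is unchanged if a fractional charge sits at the center.

For a single point charge $\beta$, the factor (A.4) is

$$\exp\Big\{-\tfrac12\sum_\nu\hat\beta_\nu^2\,\mathcal C_\nu(0)\Big\}\asymp\ell'^{\,-\Delta(\beta)}, \tag{A.5}$$

because the bounds on $f$ give the diagonal value $\mathcal C_\nu(0)=(2\pi)^{-1}\log\ell'+O(1)$.

Suppose that the central $\sigma$ charge has an imaginary part of size $\tau_0$. It adds at most $\frac12\|{\rm Im}\,e\|^2+C\tau_0^2\log\ell'$ to the real part of the exponent in eq. (A.4). It also adds to ${\rm Im}\,e$ a field of squared norm at most $C\tau_0^2\log\ell'$. Since $\lambda=3+1/\theta$, the total cost is $\ell'^{\,C\tau_0^2}$, as used in section V.

It remains to check the translation formula used for the oscillating sectors. For $M=0$ the smoothed source has $b=0$. Moving its charge from $y$ to $0$ adds $\Omega_y$ to $e$, and produces exactly the phase $e^{2\pi inQ_\rho y_x}$. The resulting field $e$ differs from that of $S_{Q,0}+E_y$ by $d^*\Gamma d\Omega_y$. Move 3 removes this term with no factor, since $\tilde m=0$.

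## Appendix B. Initial Activities

Write each of the following as one plus a remainder: the site factor (III.1), the sum over $m$ on a plaquette, the site and bond counterterms, and $1+U$. Expand the product. Each chosen remainder occupies the sites that it touches. Grouping occupied sites into polymers gives the identity in eq. (IV.2) for $j=0$.

A bond counterterm is a Gaussian superposition of sources,
$$e^{c_1v+c_2v^2}=\int\frac{dt}{\sqrt{2\pi}}\,e^{-t^2/2}\,e^{(c_1+\sqrt{2c_2}\,t)v}.$$
For small complex $c_1$ and $c_2$, its norm is bounded, even with $\lambda$ replaced by $2\lambda$. This margin allows it to share a bond with $U$. Cauchy's formula in a common multiplier of $c_1$ and $c_2$ bounds the remainder by $C|P_c|\le C\epsilon_0^{5/4}$.

For Theorem 1, let $\Delta_{\min}$ be the smaller of one and $\min_{q\ne0}\Delta^0(q)$, and put $\epsilon_0=e^{-s\Delta_{\min}}$. For large $s$, the site remainder has norm at most $\epsilon_0^3$. For large $E_c$, so does the plaquette remainder.

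A factor $U$ contains $e^{it\cdot dw}$. At the ends of its bond, the integral over $w$ therefore shifts $\pi q$ by the divergence of $t$ in the Gaussian coefficient of eq. (III.1). The sum over $q$ at these sites is bounded by a constant depending on $s$, uniformly in $t$. For small $\|U\|$, such a bond together with its end sites also has norm at most $\epsilon_0^3$.

A polymer $X$ contains at least $\max(1,|X|/4)$ remainders, which can be placed in at most $C^{|X|}$ ways. Hence
$$\|W_0(X)\|\le C^{|X|}\epsilon_0^{\frac54\max(1,|X|/4)}\le\epsilon_0^{\omega(X)}.$$
Single counterterms contribute $P_c+O(|P_c|^2)$ to $P_0$, and all other terms contribute $O(\epsilon_0^2)$. This is the estimate used in section IV.

At a marked site, the coefficient of the charge $\beta$ is $e^{-2\pi s\Delta^0(\beta)}$. Since $K_\nu-K^0_\nu=O(\epsilon_0)$, the stated values of $A_0$ and $a_0$ follow. Charges outside $\mathcal B$ have relative weight $O(e^{-\pi s})$. Every other marked term contains a remainder. Taking $\|U\|$ small also relative to $e^{-4\pi s\sup_\alpha\Delta_\alpha}$, we obtain $\varrho_0\le\epsilon_0^{1/4}$ for all $\alpha$.

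For Theorem 2 the charges have unit fugacity, and the small factor comes from their self-energy. Apply the three smoothing stages of appendix A to each polymer, with $N_f=2$ and without first collecting the charges. The supports stay within five sites of the polymer, and $\|{\rm Im}\,e\|$ does not increase. Now $\mathcal C\ge1/D_{\max}$, so eq. (A.4) is bounded in modulus by
$$\exp\big\{-c\,\|\hat q+d^*{\rm Re}\,e\|^2-c\,\|\hat m\|^2+2\|{\rm Im}\,e\|^2\big\}.$$
This bound also justifies the Poisson summation at $s=0$ by dominated convergence.

At a site touched by a bond counterterm, the sum over $q$ is bounded. At any other site, and on any plaquette, the nonzero charges sum to at most $\epsilon_0^3$ once $K^0_\rho$, $K^0_\sigma$ and $p^2/K^0_\rho$ are large. The same is true at a marked site, because $\Delta(\alpha)\le1$ bounds $\hat\alpha$. The preceding estimates therefore hold, with $\mathcal B=\{\alpha\}$ and $A_0=1$.

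There are no oscillating sectors in this case, and we may take $\eta=1/4$. In the rescaled variables, all constants in the recursive estimates depend only on the anisotropy ratios. We can thus fix $\epsilon_0$ first, and then the threshold in Theorem 2.
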